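# Lightcone Wavefunctions with Any Number of Soft Partons in Transverse Lattice Gauge Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The small-momentum form of large-$N_c$ meson wavefunctions on a coarse transverse lattice has been obtained, by power counting, for up to four partons. We give a closed formula for every parton number and every way in which momenta can vanish. It is consistent with each vertex of the Hamiltonian, and its exponents are optimal in power counting when link orientations are not resolved. For heavy partons, in any Fock truncation and with the quark self-energy regulated, we prove that it bounds every eigenstate pointwise, up to a power that vanishes with the inverse mass squared. A leading-logarithm calculation shows that a third endpoint exponent appears at six partons.

## I. Introduction

In transverse lattice gauge theory [1,2], a large-$N_c$ meson is a chain of link partons joining a quark to an antiquark. Its wavefunctions $\psi_n$ are non-analytic where lightcone momenta vanish. This behaviour controls the endpoints of parton distributions and the choice of variational bases.

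For two partons, the endpoint exponents were found by 't Hooft [3] and by Bardeen and Pearson [1]. Antonuccio, Brodsky and Dalley derived ladder relations between Fock sectors at one vanishing momentum [4]. Dalley showed that pair production spoils product wavefunctions when several momenta vanish, and that it renormalises the exponents [5].

The most complete treatment we know is that of Bratt, Dalley, van de Sande and Watson [6]. By power counting they obtained $\psi_2,\psi_3,\psi_4$ in terms of a quark exponent $\alpha$ and a link exponent $\beta$. They left the general expression open, and reported that no further exponents occur at higher $n$.

We obtain three results.

1. **The general expression**, Eqs. (7) and (8). It reduces to Ref. [6] for $n\le4$. From $n=5$ it depends on the transverse shape of the chain, and on a parity shared by soft links that need not be adjacent.
2. **A proof that actual eigenstates obey it.** No asymptotic form is assumed and all vertices are kept. The proof requires heavy partons, a Fock truncation and a regulator.
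3. **A third exponent**, which governs some components of $\psi_6$. This result is a leading-logarithm calculation.

Section II reviews the Hamiltonian. Section III gives the formula and its power counting, and Section IV proves the bound. Section V finds the third exponent. Applications and conclusions follow in Sections VI and VII.

## II. Review of the boundstate problem

### A. Lightcone Hamiltonian

The momentum fractions $x_1,\dots,x_n$ are ordered along the chain and sum to one. Each link points along one of four lattice directions. We suppress helicity and orientation labels, let "quark" include the antiquark, and set $G^2N_c=1$.

The operator $H=2P^+P^-$ is $\sum_i m_i^2/x_i$ plus vertices acting on adjacent partons. Links have mass $\mu_b$. Quarks have kinetic mass $m_f$, which includes the self-inertia and counterterms and may depend on $n$. We number the terms as in Ref. [6], where (i) and (vii) are the masses. The other terms form four classes. In each, $P$ is the total momentum entering the vertex.

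*Exchange* vertices (iii), (viii), (ix) take $(v_1,v_2)$ to $(u_1,u_2)$ with the finite-part kernel

$$-\frac{f(u_1,v_1)f(u_2,v_2)}{2\pi(u_1-v_1)^2},\qquad f(u,v)=\begin{cases}1&\text{quark},\\ (u+v)/2\sqrt{uv}&\text{link}.\end{cases}\tag{1}$$

*Pair* vertices (iv), (xii) create or annihilate two opposite links of momenta $y,z$ between neighbours $x_L,x_R$. With $p=y+z$, the creation term is

$$\pm\frac{y-z}{4\pi p^2\sqrt{yz}}\Big[f(x_L,x_L+p)\,\psi(x_L+p,x_R)-f(x_R,x_R+p)\,\psi(x_L,x_R+p)\Big].\tag{2}$$

The relative sign reflects the opposite charges at the two ends of a flux line.

*Ladder* vertices (ii), (vi) let a quark emit or absorb one or two links. They contain an instantaneous quark propagator $1/k$, and (ii) is proportional to the vertex mass $\mu_f$. These vertices make the quark self-energy diverge logarithmically [2,7]. We regulate them by $1/k\to(k/P)^\varepsilon/k$, with fixed $0<\varepsilon<\frac12$.

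*Contact* vertices are (v), (x), (xi), (xiii).

Every vertex involving only links conserves the sum of their directions. Appendix A lists the sizes of the kernels.

### B. Soft and hard partons

Put $\hat\psi_n=(x_1\cdots x_n)^{1/2}\psi_n$, so that the norm uses the measure $dm=\delta(1-\sum x_i)\prod dx_i/x_i$. A vertex taking the configuration $x'$ to $x$ contributes

$$\int d\mu\;\hat K\,\hat\psi(x'),\qquad d\mu=P\,\delta\big(P-\textstyle\sum v\big)\prod dv/v,\tag{3}$$

where $v$ runs over the incoming legs.

Given a threshold $\rho$, call a parton *soft* if its momentum is below $\rho$, and *hard* otherwise. Let $S$ and $S'$ be the soft sets of $x$ and $x'$. Since $(a/b)^t=\exp(-t\int_a^b d\rho/\rho)$, powers can be counted one threshold at a time. Bounded ranges of $\ln\rho$ affect only constants, and we ignore them.

Assign to each vertex a scale $\rho_*$:

- $P$ for ladder and contact vertices;
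- $\min(u_1+v_1,u_2+v_2)$ for exchange;
- $p+\min(x_L,x_R)$ for pairs.

Appendix A then gives

$$|\hat K|\le C\exp\int_0^1(1-c)\frac{d\rho}{\rho},\qquad c=\begin{cases}0&\rho>\rho_*,\\ \frac12+\varepsilon&\text{ladder vertex},\ k<\rho<P,\\ 1+\frac q2&\text{otherwise},\end{cases}\tag{4}$$

where $q$ counts soft quark legs. There is an extra factor $\mu_f$ for (ii). We call $c$ the *cost* of the vertex.

In two regions, (4) requires derivatives $x_i\partial_i$ of $\psi$.

- *Near exchange* means $|u_1-v_1|\le\frac12\min(u_1,u_2,v_1,v_2)$. The finite-part integral is then bounded by $C/\rho_*$ times $\psi$ and its first two derivatives.
- For a pair with $p<\frac14\min(x_L,x_R)$, each term of (2) has $c=0$ for all $\rho>p$. Their difference supplies a factor $p/\rho_*$ at the price of one derivative, which restores (4). The same holds for annihilation.

Finally, let $\underline x$ be the smallest momentum in $x$ or $x'$. For $j$ incoming legs and $0<t\le1$,

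$$\int d\mu\,(\underline x/\rho_*)^t\le C\,t^{1-j}.\tag{5}$$

## III. Any number of links

### A. The exponent of a soft set

Let $S$ leave $h\ge1$ hard partons. Soft partons before the first hard one, or after the last, form an *end cluster*. Let $n_e\le2$ be the number of end clusters.

Between consecutive hard partons lies a *gap*, possibly empty, of soft links. If their directions add up to the lattice vector $\mathbf d$, give the gap the weight

$$w=\begin{cases}0&\text{empty},\\ |d_1|+|d_2|&\mathbf d\ne0,\\ 2&\text{non-empty with }\mathbf d=0\ \ (\textit{neutral}).\end{cases}\tag{6}$$

A *run* is a maximal sequence of consecutive gaps with $w>0$. Let $r$ be the number of runs whose total weight is odd. For $0<\alpha\le1$ and $0<\beta\le\frac12$, define

$$\boxed{\ \nu(S)=\tfrac12\sum_{\rm gaps}w+\beta r+\tfrac12n_e+\alpha\,\delta_{h,1}\ }\tag{7}$$

Sort the momenta as $x_{(1)}\le\dots\le x_{(n)}$, and let $S_k$ consist of the $k$ smallest. The general form is

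$$\boxed{\ \Psi_n=\prod_{i=1}^n x_i^{-1/2}\ \prod_{k=1}^{n-1}\left(\frac{x_{(k)}}{x_{(k+1)}}\right)^{\nu(S_k)}\ }\tag{8}$$

Equivalently, $\hat\Psi_n=\exp(-\int\nu\,d\rho/\rho)$, so the exponent is the Lovász extension [8] of $\nu$. If the momenta in $S$ are all of order $p$ and the others are fixed, then $\Psi_n\sim p^{\nu(S)-|S|/2}$.

Section IV needs a variant of $\nu$. *Mark* some partons, and give a neutral gap weight $0$ unless both partons bounding it are marked. Formula (7) then defines a *marked exponent*.

### B. Vertex by vertex

**Lemma 1.** *For $\rho>\rho_*$, the sets $S,S'$ are non-empty and $\nu(S)=\nu(S')$. For $\rho<\rho_*$,*

$$|\nu(S)-\nu(S')|\le c,$$

*and the difference is exactly $\frac12$ when $c=\frac12+\varepsilon$. The same holds for a marked exponent if only partons harder than $2\rho_*$ are marked. A marked exponent never exceeds $\nu$.*

*Proof.* Above $\rho_*$, the vertex acts within one non-empty gap, whose displacement it conserves, or within an end cluster. When $c=\frac12+\varepsilon$, it replaces a hard quark by an end cluster and a hard link, so only $n_e$ changes.

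For the remaining cases, list the gap weights, pad the list with zeros, and put $F=\frac12\sum w+\beta r$. Each of the following moves, or its reverse, changes $F$ by at most one.

(A) *Insert zeros at one place.* At most one run splits, so $\Delta F$ is $0$ or $2\beta$.

(B) *Change one entry by one, possibly inserting or deleting a zero beside it; or insert an entry $1$.* At most two runs are affected, both before and after, and their total weight changes parity. Thus $\Delta r=\pm1$ and $|\Delta F|\le\frac12+\beta$.

(C) *Make two unit changes, in the same or adjacent entries.* If the changes have opposite signs, $|\Delta F|\le2\beta$. If both are increases, runs can only merge, and $\Delta F$ is $1$ or $1-2\beta$.

Adding a link to a gap changes its weight by $\pm1$. Write H and s for hard and soft legs. Up to reflection, the possible patterns are these:

| Soft legs | Patterns | Move |
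|---|---|---|
| 0 | H↔HH, H↔HHH, HH↔HH | (A) or none |
| 1 | H↔Hs, HH↔Hs, H↔HHs, H↔HsH | (B) |
| 2 | H↔Hss, H↔sHs, Hs↔Hs, Hs↔sH | (C) |

A soft leg in an end cluster simply drops out of the move.

The $\alpha$ term changes only if $h=1$ on one side. On that side $F=0$, and on the other $F$ is $0$ or $\frac12+\beta$. The combined change is again at most one. Since $|\Delta n_e|\le q$, we obtain $|\Delta\nu|\le1+q/2$.

A marked parton is either a spectator or a line passing through an exchange or pair vertex. Only one new situation arises: such a line emits hard links into a neutral gap of weight $2$. For H→HHH that weight drops to $0$, which is move (C). For H→HsH it becomes $(1,0)$, which is move (B).

Finally, by (C), raising a weight from $0$ to $2$ never lowers $F$. ∎

Insert (8) into (3) and divide by the size $\hat\Psi(x)/x_{\min}$ of the kinetic term. The integrand is at most $C\exp(-\int s\,d\rho/\rho)$, with

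$$s=c-[S=\emptyset]+\nu(S')-\nu(S).$$

Here $[\,\cdot\,]$ is $1$ if the statement holds and $0$ otherwise. Lemma 1 gives $s\ge0$. Thus, for any masses, **no vertex produces a stronger power than the kinetic term**.

### C. The exponents cannot be raised

Let $\bar\nu$ be the minimum of $\nu$ over link orientations. It is given by (7) with $w=1$ for a gap holding an odd number of links, and $w=2$ for a non-empty gap holding an even number.

The endpoint equations supply two kinds of homogeneous solution. One is $\psi_2\sim x^\alpha$. The other is a factor $y^\beta$ for each isolated soft link, since the leading equation for isolated links separates.

**Proposition.** *Let $\nu'$ assign an exponent to every pattern of hard and soft partons. Suppose that*

- *$\nu'(S)\le\nu'(S')+c$ for every vertex with $S\neq\emptyset$, taking $\varepsilon=0$;*
- *$\nu'\le\frac12+\alpha$ for one soft parton in $\psi_2$;*
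- *$\nu'\le j(\frac12+\beta)$ for $j\ge0$ soft links separated from one another by at least two hard partons.*

*Then $\nu'\le\bar\nu$.*

*Proof.* We build any pattern at total cost $\bar\nu$. Suppose first that $h\ge2$. Start from $h$ hard partons, with one soft link in the first odd gap of each odd run.

The remaining odd gaps of each run can be matched consecutively. For each matched couple, apply H→sHs to every hard link between the two gaps. This puts one link in each of them and two in each gap between. Apply H→Hss in each even gap not yet reached. The cost so far is $\frac12\sum w+\beta r$.

Create each end cluster by a ladder vertex, at cost $\frac12$. Then fill the gaps and end clusters using vertices whose legs are all soft, at no cost.

For $h=1$, start instead from $\psi_2$ with one soft parton. ∎

A larger exponent than $\bar\nu$ therefore needs a cancellation between different terms, or a vanishing coefficient of a homogeneous solution.

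### D. Summary

The general ansatz is $\psi_n=C_n\Psi_n$ with $C_n$ bounded. A smooth version follows by Möbius inversion. With $x_A=\sum_{i\in A}x_i$, and up to bounded factors,

$$\Psi_n=\prod_A x_A^{m(A)},\qquad m(A)=\sum_{B\subseteq A}(-1)^{|A|-|B|}\big(\nu(B)-\tfrac12|B|\big),\tag{9}$$

where $A$ runs over non-empty proper subsets. To see this, replace $x_A$ by its largest term. The exponents active at threshold $\rho$ then sum to $\nu(S)-|S|/2$.

For $n=2,3,4$, Eq. (9) gives exactly the forms of Ref. [6]. The first new case, using $\bar\nu$, is

$$\Psi_5=\prod_{j=1}^5(1-x_j)^\alpha\,\frac{(x_2x_3x_4)^\beta\,(x_{123}x_{345})^{\beta-1/2}\,x_{234}^{4\beta-1}\,(x_{124}x_{245})^{2\beta}\,(x_{1234}x_{2345})^{1/2-3\beta}}{(x_{12}x_{45})^{\beta+1/2}\,(x_{23}x_{34}x_{24}x_{1245})^{2\beta}}.\tag{10}$$

Two soft links on opposite sides of a hard link scale as $p^0$, where independent links would give $p^{2\beta}$. If the quark and antiquark are three lattice steps apart, (10) acquires the extra factor $x_{234}/(x_{1234}x_{2345})$.

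## IV. A bound on eigenstates

**Theorem.** *Truncate to $n\le N$, and fix the hopping and quartic couplings. There is a constant $A$, depending only on these data, with the following property. If $0<\eta\le\varepsilon$ and*

$$\min(m_f,\mu_b)^2\ \ge\ A/\eta+\mu_f\sqrt{A/\eta},\tag{11}$$

*then $H$ is self-adjoint with discrete spectrum. Every eigenstate is smooth for positive momenta and satisfies*

$$|\psi_n(x)|\le C\,x_{\min}^{-N\eta}\,\Psi_n(x)\tag{12}$$

*for all $n\le N$, all helicities and all orientations. The constant $C$ may depend on the state and the parameters.*

The theorem holds for all $\alpha\le1$ and $\beta\le\frac12$, and so in particular for the values given by the endpoint equations. For a common large mass $\mu$ one may take $\eta=O(\mu^{-2})$. This is also the order of $1-\alpha$ and $\frac12-\beta$. The theorem thus establishes the pattern of powers, but does not determine these two small corrections.

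The proof combines Agmon's weight method [9] with an induction over neutral gaps. The induction is needed because the cancellation in (2) uses a full derivative, which the energy does not control.

### A. Weighted energy

Define, summing over sectors and labels,

$$E[\phi]=\int dm\,|\hat\phi|^2\sum_i\frac1{x_i},\qquad D[\phi]=\frac1{4\pi}\sum_{\text{adjacent}}\int_{\rm near}f(u_1,v_1)f(u_2,v_2)\,\frac{|\phi(x)-\phi(x')|^2}{(u_1-v_1)^2}.$$

The second integral uses Lebesgue measure on $x$ and $v_1$. Near exchange contributes $D$ to the quadratic form of $H$, plus a multiplication operator bounded by $C/\rho_*$. Let $X$ be the space on which $E+D$ is finite.

For a convex combination $\tilde\nu$ of marked exponents, put

$$e(S)=\max\{(1-\eta)\tilde\nu(S),\tfrac12\},\qquad U=\exp\int\big(e-\tfrac12\big)\frac{d\rho}\rho,\qquad W=\frac{x_{\min}^{1/2}}{U}.$$

Let $U_\Lambda=\min(U,\Lambda)$, with $\Lambda\ge1$. Let $H_<$ and $D_<$ retain only the vertices with $\rho_*<a$, the kinetic term being kept in $H_<$.

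**Lemma 2.** *Suppose that, on a neighbourhood of the support of $\phi\in X$, the marks are fixed and lie on partons harder than $2a$. The case $a=\infty$ with no marks is allowed. Under (11),*

$${\rm Re}\,\langle U_\Lambda^2\phi,H_<\phi\rangle\ge E[U_\Lambda\phi]+\tfrac12D_<[U_\Lambda\phi].\tag{13}$$

*Proof.* The function $\ln U_\Lambda$ is Lipschitz in the $\ln x_i$, with a constant depending only on $N$. Moving the weight through $D_<$ therefore costs at most $CE[U_\Lambda\phi]$.

For the other terms, let $R$ be the larger of $U(x)/U(x')$ and its inverse. It also bounds the corresponding ratios of $U_\Lambda$. By (4),

$$|\hat K|\,R\,(x_{\min}x'_{\min})^{1/2}\le C\exp\Big(-\int s\,\frac{d\rho}{\rho}\Big),$$

$$s=c-\tfrac12[S=\emptyset]-\tfrac12[S'=\emptyset]-|e(S)-e(S')|.\tag{14}$$

We have $s=0$ above $\rho_*$, and also when both sets are empty. Elsewhere Lemma 1 gives $s\ge\eta c\ge\eta$ if $c\ge1$, and $s\ge\varepsilon\ge\eta$ in the ladder case.

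The bound is thus $C(\underline x/\rho_*)^\eta$. Apply (5) to both sides of the vertex and use the Schur test. A four-leg vertex contributes at most $(C/\eta)E$, and vertex (ii) at most $C\mu_f\eta^{-1/2}E$.

Pair vertices must be treated without the derivative. A neutral gap between $x_L$ and $x_R$ has an unmarked end, so $e(S)=e(S')$ for all $\rho>p$. There are two regions.

*Suppose $p$ exceeds a quarter of the smallest other momentum.* Then both soft sets are non-empty above $p$, so $s=0$ there. The bound becomes $C(\underline x/p)^\eta$. This is integrable as in (5), because $p$ is bounded below by a multiple of the smallest momentum in the configuration without the pair.

*Suppose $p$ is smaller than that.* The exponents then differ only between $y$ and $z$, where a single link is soft. Hence $R\le C(p/\min(y,z))^{1/2-\eta}$, and

$$\int_0^p dy\,\frac{\min(y,z)\,R^2}{p^2yz}\le\frac{C}{\eta p^2}.$$

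In the bracket of (2), the factors $f$ and the ratio of the two weights are $1+O(p/\rho_*)$. The weighted bracket, squared and integrated with $dp/p^2$, is therefore bounded by $C(D_<+E)$. Cauchy–Schwarz bounds the whole term by $\frac14D_<+(C/\eta)E$.

For large enough $A$, the kinetic term absorbs all these multiples of $E$. ∎

Taking $\Lambda=1$ and $a=\infty$ shows that the form of $H$ is comparable to $E+D$. It is therefore closed on $X$ and defines a self-adjoint operator. The embedding $X\subset L^2$ is compact, because $D$ controls half a derivative locally and $\sum1/x_i$ diverges at the boundary. Hence the spectrum is discrete.

### B. Smoothness

A *box* is a set on which each $x_i$ lies within a factor two of a given value. Extend $\psi_n$ homogeneously with degree zero.

**Lemma 3.** *Every eigenstate is smooth, and $\|(x\partial)^k\hat\psi_n\|_{L^2({\rm box},\,dm)}\le C_k$ uniformly over boxes.*

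*Proof.* We use a parameter trick of the kind introduced by Angenent [10]. Describe a configuration by its cut points $\sigma_i=x_1+\dots+x_i$, and move all of them by a bi-Lipschitz map $\varphi$ of $[0,1]$.

Pull back the norm and the form of $H$ by $\psi\mapsto\psi\circ\varphi$, splitting the integration regions in the pulled-back variables. Differences of wavefunctions remain differences. Each momentum, momentum sum and momentum transfer is multiplied by a difference quotient of $\varphi$, and each integration by $\varphi'$. The diagonal finite part is covered by the same statement: it consists of endpoint terms and a convergent integral of $(f(u_1,v_1)f(u_2,v_2)-1)/(u_1-v_1)^2$.

Consequently, the estimates of Lemma 2 with $\Lambda=1$ show that both forms extend analytically, as bounded forms on $X$, to complex $\varphi$ with $\|\varphi'-1\|_\infty$ small. The spectral projection $\Pi_\varphi$ of an isolated eigenvalue, being a contour integral of the resolvent, is analytic too.

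For real $\varphi$ we have $\Pi_\varphi(g\circ\varphi)=(\Pi g)\circ\varphi$. Polynomials $g$ are dense, so every eigenstate is some $\Pi g$, and $g\circ\varphi$ is analytic in $\varphi$. Thus $\psi\circ\varphi$ is analytic with values in $L^2$.

Take $\varphi$ proportional to $\sigma+\sum_{b=1}^k t_b\,\xi_b(\sigma)$, with $\xi_b(0)=0$ and $|\xi_b'|\le N$. Let $\omega^b_i$ be the mean of $\xi_b'$ over the $i$th interval. Cauchy's estimate gives

$$\Big\|\sum\omega^1_{i_1}\cdots\omega^k_{i_k}\,x_{i_1}\cdots x_{i_k}\,\partial_{i_1}\cdots\partial_{i_k}\psi_n\Big\|_{L^2}\le C_k.\tag{15}$$

Choosing smooth $\xi_b$ supported near single cut points proves smoothness.

For uniformity, consider a box with $\ell_i\le x_i\le4\ell_i$. Let each $\xi_b'$ be a sum of $n$ step functions, the $i$th having independent random signs on a grid of spacing $\ell_i/2$. The $i$th interval contains a full cell of the $i$th grid. The sign of that cell affects only $\omega_i^b$, with coefficient at least $\frac18$. The covariance matrix of $\omega^b$ is therefore at least $\frac1{64}$ times the identity. Averaging the square of (15) proves the lemma. ∎

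### C. Proof of the theorem

**The induction.** Call an ordering of the partons a *$K$-ordering* if no parton has more than $K$ times the momentum of an earlier one. Let $\nu^{[i]}$ be the exponent with the first $i$ partons marked, so that $\nu^{[N]}=\nu$.

Fix $\delta\le\eta/4N$ with $1/\delta$ an integer. For sequences $1=\tau_0\ge\tau_1\ge\dots\ge\tau_N\ge\tau_{N+1}=0$ of multiples of $\delta$, put

$$\nu_\tau=\sum_{i=0}^N(\tau_i-\tau_{i+1})\,\nu^{[i]}.$$

Let $e_\tau,U_\tau,W_\tau$ be the corresponding weights. Say that $\tau$ *holds* if, for all $k$, $K$ and $\zeta>0$,

$$|(x\partial)^k\hat\psi_n|\le C\,x_{\min}^{-\zeta}\,W_\tau\tag{16}$$

in every sector and for every $K$-ordering. We prove this in lexicographic order of $\tau$. The last sequence has $\nu_\tau=\nu$, and gives (12) because $\nu\le N-\frac12$.

It suffices to prove (16) for $k=0$ in the $L^2$ norm of each box. Indeed, on a box the Gagliardo–Nirenberg inequality [11] bounds any derivative by $\|\hat\psi\|_{L^2}^{1-\kappa}\|\hat\psi\|_{H^{k'}}^{\kappa}$, with $\kappa\to0$ as $k'\to\infty$. Lemma 3 controls the second factor, and $W_\tau\ge cx_{\min}^N$ for some constant $c>0$.

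**First step.** For $\tau_1=0$ there are no marks. Lemma 2 gives $E[U_\Lambda\psi]\le\mathcal M^2\|U_\Lambda\psi\|^2$, where $\mathcal M^2$ is the eigenvalue. Where $\sum1/x_i>2\mathcal M^2$, the right side is absorbed by the left. Elsewhere $U$ is bounded. Letting $\Lambda\to\infty$ gives $\int dm\,|\hat\psi|^2/W_\tau^2<\infty$.

**Localisation.** Now let $j\geq1$ be the last index with $\tau_j>0$. Fix a configuration $\bar x$ and a $K$-ordering. If $\bar x$ has fewer than $j$ partons, replace $j$ by their number.

By the pigeonhole principle, choose $a$ comparable to the $j$th momentum, with constants depending on $K$ and $N$, such that:

- no momentum lies in $[a/64N,\,64a]$;
- the first $j$ momenta exceed $64a$.

Call the partons above $a$ *top* partons.

Let $\chi$ be a smooth cutoff, defined in all sectors. It equals one when the top momenta, taken in chain order, match those of $\bar x$ within a factor $2$ and the other momenta total less than $a/16$. It vanishes unless the same is true with $4$ and $a/8$. On its support, mark top partons as in $\bar x$. Then

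$$(H_<-\mathcal M^2)\chi\psi=J,\qquad J=-\chi(H-H_<)\psi+[H_<,\chi]\psi.\tag{17}$$

**The source.** In the commutator, the change in $\chi$ supplies a factor $\rho_*/a$, or $p/a$ for a pair. This raises the cost from $0$ to $1$ at all thresholds up to $a$. Every term of $J$ therefore obeys (4) and Lemma 1 with $\rho_*$ replaced by $\tilde\rho=\max(\rho_*,a)$, using at most two derivatives of $\psi$.

For a given term, let $l<j$ be the largest integer such that the first $l$ partons exceed $4\tilde\rho$. These partons survive the vertex, and all the others are below $C\tilde\rho$. Order $x'$ with these $l$ first and the rest by size. Bound $\psi(x')$ by (16) for the earlier sequence

$$\tau'=(\tau_1,\dots,\tau_l,\ \tau_{l+1}-\delta,\dots,\tau_{l+1}-\delta).$$

To compare the weights, set

$$\nu^+=\sum_{i\le l}(\tau_i-\tau_{i+1})\nu^{[i]}+\tau_{l+1}\nu .$$

Lemma 1 applies to $\nu^+$ at this vertex, and

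$$\nu_\tau\le\nu^+,\qquad \nu_{\tau'}=\nu^+-\delta\,(\nu-\nu^{[l]}).$$

The last correction vanishes above $C\tilde\rho$, where every hard parton is marked. Below that scale it is at most $\delta N\le\eta/4$.

Divide the term by $W_\tau/x_{\min}$. Its exponent is (14) with $e_{\tau'}(S')-e_\tau(S)$ as the last term, less the loss $\zeta\le\eta/4$ from (16). It is at least $-\zeta$ above $\tilde\rho$, and at least $\eta/2$ between $\underline x$ and $\tilde\rho$. Using half of this gain in (5), we obtain

$$|\hat J|\le C\,a^{-\zeta}\min(1,x_{\min}/a)^{\eta/4}\,\frac{W_\tau}{x_{\min}}.$$

The top momenta range over a bounded set in logarithmic variables, and the integrals over the other momenta converge. Hence

$$\int_{{\rm supp}\,\chi}dm\;x_{\min}U_\tau^2|\hat J|^2\le Ca^{-2\zeta}.\tag{18}$$

**Conclusion.** Pair (17) with $U_\Lambda^2\chi\psi$. To justify this, first cut the test function off at small $x_{\min}$; the cut-off functions converge in $X$. Lemma 2, Cauchy–Schwarz and (18) give $E[U_\Lambda\chi\psi]\le Ca^{-2\zeta}$, the eigenvalue term being absorbed as in the first step.

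Let $\Lambda\to\infty$. Since $\chi=1$ on the box around $\bar x$, and $a$ is at least a constant times $\bar x_{\min}$, this is the required box estimate. ∎

## V. A third exponent

Optimality in Section III C refers to the most singular link orientation. A particular orientation can vanish faster, and with a new exponent. We show this in leading logarithms; the calculation is not part of the theorem.

Take $N=6$ with all four links parallel, and let the middle two momenta $y,z$ be of order $p\to0$. No vertex can create both of these links at once. Pair vertices create opposite links, and (xi) conserves displacement. Every source therefore contains a soft link already, and is $O(p^{\beta+1/2})$.

For heavy links put $b=1/(2\pi\mu_b^2)$, so that $\beta=\frac12-b+O(b^2)$. Write $\psi_6=\sqrt{yz}\,g(y,z)$.

When $z\ll y$, the kinetic term $\mu_b^2/z$ balances the tail $z^{-1/2}z'^{-3/2}/4\pi$ of the kernel (1). The hard neighbour allows $z'$ up to order one, and the soft neighbour allows $z'$ up to $y$. Keeping all powers of $b$ times a logarithm,

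$$g(y,z)=\frac b2\left(\int_z^1+\int_z^y\right)\frac{dz'}{z'}\,g(y,z')+s_1y^{-b}.\tag{19}$$

For $y\ll z$ the mirror equation holds, with a source coefficient $s_2$.

Substitute $g=z^{-b}g_1(y)$ for $z<y$, and $g=y^{-b}g_2(z)$ for $y<z$. Then

$$g_{1,2}(y)=s_{1,2}+\frac b2\int_y^1 g_{2,1}(z)\,\frac{dz}{z},$$

so $g_1+g_2=(s_1+s_2)\,y^{-b/2}$. Unless $s_1+s_2$ vanishes,

$$\psi_6\sim p^\gamma,\qquad\gamma=1-\tfrac32b+O(b^2).\tag{20}$$

This dominates the sources, which have exponent $1-b$. It is independent of the quark mass, and it is not a half-integer plus an integer multiple of $\beta$. At this accuracy, the statement of Ref. [6] that no new exponents occur fails for individual transverse shapes.

## VI. Applications

The following statements hold for wavefunctions $C_n\Psi_n$ with bounded $C_n$. The power bounds in A and B also hold for the eigenstates of Section IV when $N\eta<\frac12$, with the exponents lowered by $2N\eta$.

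Every non-empty soft set has $\nu\ge\frac12$, so integrations over still softer momenta converge. The probability density for a set $S$ to have total momentum $p$, with the other partons hard, is therefore $O(p^{2\nu(S)-1})$.

### A. $x\to1$

If only the quark is hard, $\nu=\frac12+\alpha$. Each sector contributes $O((1-x)^{2\alpha})$, as argued in Ref. [6].

### B. $x_1+x_n\to1$

Let the quark and antiquark be hard and $L$ lattice steps apart, and let the links carry total momentum $p\to0$. In every sector $n\ge3$, the density in $p$ is

$$O(p)\quad(L=0),\qquad O(p^{L-1})\quad(L>0\text{ even}),\qquad O(p^{L-1+2\beta})\quad(L\text{ odd}).$$

The suppression grows with transverse separation, whatever the number of links.

### C. $\bar x\to\xi^+$

At the crossover point, the generalised parton distribution [12] is an overlap of two wavefunctions. The struck quark has vanishing momentum in one and finite momentum in the other.

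Let $z_i$ be the relative momentum fractions of the spectators. By (8), the first wavefunction is at most $C\prod z_i^{-1/2}$. The second is at most $Cz_{\min}^{1/2}\prod z_i^{-1/2}$. The overlap is bounded by $C\int dm(z)\,z_{\min}^{1/2}$, which is finite. Ref. [6] found finiteness for $n\le4$ and expected it in general; it follows here for every $n$.

## VII. Conclusions

Equations (7) and (8) give the small-momentum form of every Fock component of a large-$N_c$ meson. Two exponents suffice for the leading behaviour over all transverse shapes. The link exponent enters once for each run of gaps holding an odd number of soft links. Individual shapes can have further exponents, such as (20).

For heavy partons, the formula is a proven upper bound on all eigenstates. For light partons, including the fitted couplings of Ref. [2], it has the same power-counting status as the four-parton result of Ref. [6]. It then assumes that no multi-parton homogeneous solution is more singular.

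We have not proved matching lower bounds on eigenstates, nor removed the Fock truncation or the regulator. Removing the regulator would require tuning the kinetic counterterms of Refs. [2,7].

## Appendix A: Interactions

From (3), $\hat K=KP^{-1}\prod_{\rm legs}x^{1/2}$. The matrix elements in Table II of Ref. [6] then give

$$|\hat K|\le\frac{CY}{P}\prod_{\text{quark legs}}(x/P)^{1/2},$$

with $Y$ as follows. In the ladder rows, $x$ is the quark and $y$ the adjacent link.

| Vertex | Bound on the unregulated kernel, up to a constant | $Y$ after regulation |
|---|---|---|
| (ii) | $\mu_f/(x\sqrt y)$, with $k=x$ | $\mu_f(P/k)^{1-\varepsilon}$ |
| (vi) | $1/((x+y)\sqrt{yz})$, with $k=x+y$ | $(P/k)^{1-\varepsilon}$ |
| (v) | $1/(P\sqrt{yz})$ | $1$ |
| (x), (xi), (xiii) | $\prod_{\rm legs}x^{-1/2}$ | $1$ |
| (iv), (xii) | $f/(p\sqrt{yz})$ | $P/p$ |
| (iii), (viii), (ix), not near | Eq. (1) | $P/\rho_*$ or $(P/\rho_*)^2$ |

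In the last row we used $|u_1-v_1|\ge\rho_*/5$. The square applies when the line with the smaller $u_i+v_i$ is a quark. Reading off the powers at each threshold gives (4).

For (5), note that $d\mu$ is comparable to $\prod dv/v$ over all incoming legs but the largest.

- For ladder and contact vertices, $\underline x/\rho_*\le v_{\min}/P$.
- For exchange, $\underline x/\rho_*$ is at most the ratio, taken to be below one, of $\min(u_1,u_2)$ and $\min(v_1,v_2)$.
- For pair annihilation with $p<P/2$, it is at most $C\min(y,z,\ell)/\max(p,\ell)$, where $\ell$ is the smaller outgoing neighbour. For $p\ge P/2$, it is at most $Cv_{\min}/P$.

In each case, every logarithmic integration contributes at most $C/t$.
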